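\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A short proof of the rigidity of equidimensional holomorphic Bergman isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yuan proved that a holomorphic map from a bounded pseudoconvex domain to a bounded domain of the same dimension which preserves the Bergman metric up to a constant is injective and omits only a pluripolar set, and that the constant is one. We give a short proof of this theorem and of its two versions for manifolds. A Cauchy estimate on one polydisc replaces continuation along paths and covering spaces. Slicing and a dimension count for polynomials replace envelopes of holomorphy and Irgens' theorem.
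\end{abstract}

\section{Introduction}

Two lines of research lead to the question of how much of a domain is determined by its Bergman metric. One concerns holomorphic isometries. Calabi \cite{C53} proved rigidity and continuation theorems for isometric immersions into complex space forms, and Mok \cite{M12} established extension theorems for germs that preserve Bergman metrics up to a constant.

The other begins with Lu \cite{L66}, who characterized the ball among bounded domains by the completeness and constant holomorphic sectional curvature of its Bergman metric. After partial results of Dong and Wong (cf.\ \cite{DW22}), Huang and Li \cite{HL23,HL26} showed that if completeness is weakened to pseudoconvexity, one obtains the ball minus a closed pluripolar set. Yuan \cite{Y26} then proved the following statement about maps, in which no model domain is singled out.

\begin{theorem}\label{domain}
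Let $f:D_1\to D_2$ be a holomorphic map between bounded domains in $\C^n$, $n\ge1$, such that $f^*\omega_{D_2}=\lambda\omega_{D_1}$ for a constant $\lambda>0$. If $D_1$ is pseudoconvex, then $\lambda=1$ and $f$ maps $D_1$ biholomorphically onto $D_2\setminus E$, where $E$ is closed in $D_2$ and pluripolar.
\end{theorem}

As shown in the same paper, either domain may be replaced by a manifold.

\begin{theorem}\label{source}
Theorem \ref{domain} remains true if $D_1$ is replaced by any $n$-dimensional Stein manifold with a well-defined Bergman metric.
\end{theorem}

\begin{theorem}\label{target}
Let $D\subset\C^n$ be a bounded pseudoconvex domain and $M$ an $n$-dimensional complex manifold with a well-defined Bergman metric. Let $f:D\to M$ be holomorphic, with $f^*\omega_M=\lambda\omega_D$ for a constant $\lambda>0$. Then $\lambda=1$ and $f$ maps $D$ biholomorphically onto $M\setminus E$, where $E$ is closed in $M$ and locally pluripolar.
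\end{theorem}

The proof in \cite{Y26} continues the Bergman--Bochner map of the source along all paths in the target and passes to a covering space to remove the monodromy. It then maps a Zariski open part of that covering into the $L^2$-envelope of holomorphy of the source. Pluripolarity comes from Irgens' theorem \cite{I04} on this envelope. Ebenfelt, Treuer and Xiao \cite{ETX26} independently obtained closely related results by means of a new Calabi-type extension theorem. For Stein sources, both papers use the point separation theorem of \cite{HL26}.

We prove all three theorems without these tools. Apart from textbook facts, we quote only the Ohsawa--Takegoshi theorem and Josefson's theorem. Once $f$ is known to be injective, the argument takes place near a single boundary point of its image, and it has three steps.
\begin{enumerate}
\item By Cauchy's estimates, the $L^2$ holomorphic functions on the source continue to a polydisc containing that point, with a common denominator (Lemma \ref{taylor}).
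\item It follows that the omitted set has polar slices (Lemma \ref{slice}).
\item A dimension count gives polynomials that are very small on the omitted set, so this set is pluripolar (Proposition \ref{fibers}).
\end{enumerate}

Several ingredients are borrowed. The injectivity argument is Mok's \cite{M12}, as in \cite{Y26}. The estimate in the first step goes back to Calabi \cite{C53}, and we use the constant and coordinate functions as in \cite{Y26}. The second step is an argument of Pflug and Zwonek \cite{PZ02}, built on a one-variable result of Carleson \cite{C67}, and Proposition \ref{complement} is a variant of \cite[Theorem 2]{PZ02}. The conclusion of the third step is a local form of a theorem of Sadullaev \cite{S84}, which \cite{PZ02} quotes. Our contributions are the reduction to one polydisc and the short proof of the third step. That proof uses auxiliary polynomials in the manner of Thue and Siegel, a method also used in \cite{J78}, together with a maximum principle of Wermer \cite{W80} and S{\l}odkowski \cite{S81}.

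The separate theorem of \cite{Y26} on maps into Cartesian products is not considered here.

\section{Preliminaries}

Manifolds are connected, $\Delta$ is the unit disc, and $\|z\|=\max_i|z_i|$. For an $n$-dimensional complex manifold $M$, let $A^2(M)$ be the Hilbert space of square-integrable holomorphic $n$-forms. On a domain in $\C^n$ we identify forms with functions. If the members of an orthonormal basis have coefficients $\phi_j$ in local coordinates, then
\[
K_M(x,y)=\sum_j\phi_j(x)\ov{\phi_j(y)},\qquad
\omega_M=\sqrt{-1}\,\partial\bar\partial\log K_M(x,x),
\]
and the series converges locally uniformly. The Bergman metric $\omega_M$ is \emph{well defined} if $K_M(x,x)>0$ and $\omega_M>0$ everywhere. Equivalently, the Bergman--Bochner map $[\phi_0:\phi_1:\cdots]$ is defined everywhere and is an immersion. This holds on every bounded domain.

\begin{definition}
Let $M_1,M_2$ be $n$-dimensional manifolds with well-defined Bergman metrics. A holomorphic Bergman isometry is a holomorphic map $f:M_1\to M_2$ with $f^*\omega_{M_2}=\lambda\omega_{M_1}$ for a constant $\lambda>0$.
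\end{definition}

Such a map is a local biholomorphism, so its image is open.

We use the Ohsawa--Takegoshi theorem in the following form. It is the extension theorem of \cite{OT87} for hypersurfaces in Stein manifolds, applied to one coordinate function at a time.

\begin{theorem}[Ohsawa--Takegoshi]\label{OT}
Let $M$ be a Stein manifold, $\pi:M\to\C^n$ a local biholomorphism with bounded image, and $L\subset\C^n$ a complex affine subspace. Every $L^2$ holomorphic function on $\pi^{-1}(L)$ extends to an $L^2$ holomorphic function on $M$. The measures are the pullbacks of Lebesgue measure on $L$ and on $\C^n$, with counting measure if $L$ is a point.
\end{theorem}

A subset of a domain is \emph{pluripolar} (\emph{polar} if $n=1$) if some plurisubharmonic function $u\not\equiv-\infty$ equals $-\infty$ on it. A relatively closed pluripolar set has measure zero and connected complement. Josefson's theorem \cite{J78} says that a locally pluripolar subset of $\C^n$ is pluripolar in $\C^n$. We also need three standard facts about subsets of the plane (cf.\ \cite[Chapters 3 and 5]{R95}).
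\begin{itemize}
\item[(P1)] Countable unions of polar sets are polar. A polar set misses almost every circle with a given center.
\item[(P2)] A nonpolar compact set carries a probability measure of finite logarithmic energy.
\item[(P3)] If $F\subset\ov\Delta$ is compact and polar and $\varepsilon>0$, there is a monic polynomial $T$ of some degree $d\ge1$, with zeros in $\ov\Delta$, such that $|T|<\varepsilon^d$ on $F$ (Fekete).
\end{itemize}

\begin{proposition}\label{inj}
A holomorphic Bergman isometry $f:M_1\to M_2$ is injective if $M_1$ is a bounded domain, or if $M_1$ is Stein and $M_2$ is a bounded domain.
\end{proposition}

\begin{proof}
The function $\kappa_M(x,y)=|K_M(x,y)|^2/\bigl(K_M(x,x)K_M(y,y)\bigr)$ does not depend on coordinates. Near a point of $M_1$, the isometry condition gives a zero-free holomorphic $h$ with $K_{M_2}(f(x),f(x))=|h(x)|^2K_{M_1}(x,x)^\lambda$. After polarization, $h$ cancels in the quotient, so
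\[
\kappa_{M_2}(f(x),f(y))=\kappa_{M_1}(x,y)^\lambda
\]
on a nonempty open subset of $M_1\times M_1$. Both sides are real analytic on $\{K_{M_1}\ne0\}$. This set is connected and dense, because $K_{M_1}$ is holomorphic in $(x,\bar y)$. By continuity the identity holds everywhere.

Suppose $f(x)=f(y)$ with $x\ne y$. Then $\kappa_{M_1}(x,y)=1$, which is the equality case of the Cauchy--Schwarz inequality. Hence every element of $A^2(M_1)$ that vanishes at $x$ vanishes at $y$. In the first case an affine function contradicts this. In the second, apply Theorem \ref{OT} with $\pi=f$ and $L=\{f(y)\}$ to the indicator function of $y$. If $g$ is the extension, the form $g\,df_1\wedge\dots\wedge df_n$ gives the contradiction.
\end{proof}

\section{Rigidity of holomorphic Bergman isometries}

\subsection{Extension to a polydisc}

\begin{lemma}\label{taylor}
Let $D\subset\C^n$ be a bounded domain, $f:D\to M$ an injective holomorphic Bergman isometry, and $p\in\ov{f(D)}$. There are a coordinate polydisc $P\ni p$ with center $a\in f(D)$ and a function $J\in\cO(P)$ with $J(a)\ne0$ such that, for the domain $X=\{J\ne0\}$,
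\begin{enumerate}
\item the germ of $f^{-1}$ at $a$ extends to a local biholomorphism $G:X\to\C^n$;
\item for each $g\in A^2(D)$, the germ of $g\circ f^{-1}$ at $a$ extends to some $\tilde g\in\cO(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a coordinate ball $B$ about $p$ such that $K_M$ has no zeros on $B\times B$. Let $H=K_M^{1/\lambda}$ be the branch that is positive on the diagonal. Choose $a\in f(D)$ so close to $p$ that a polydisc $P=\{\|x-a\|<r\}\Subset B$ contains $p$. We may take $a=0$. Expand $H(x,y)=\sum H_{\alpha\beta}x^\alpha\bar y^\beta$. Cauchy's estimates give $|H_{\alpha\alpha}|\le Cr^{-2|\alpha|}$.

Write $G=f^{-1}$ near $a$. There $\log H(x,x)-\log K_D(G(x),G(x))$ is pluriharmonic, so it equals $\log|\psi|^2$ for a zero-free holomorphic germ $\psi$. Thus, for every orthonormal basis $(\phi_j)$ of $A^2(D)$,
\[
\sum_j|\psi(x)\,\phi_j(G(x))|^2=H(x,x)\quad\text{near }a.
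\]
Let $\psi\cdot(\phi_j\circ G)=\sum_\alpha c_{j\alpha}x^\alpha$. Comparing the coefficients of $x^\alpha\bar x^\alpha$ gives
\[
\sum_j|c_{j\alpha}|^2=H_{\alpha\alpha}\le Cr^{-2|\alpha|},
\]
so each of these Taylor series converges on $P$. Every unit vector belongs to an orthonormal basis. Hence $\psi\cdot(g\circ G)$ extends holomorphically to $P$ for every $g\in A^2(D)$.

Taking $g=1,z_1,\dots,z_n$, we see that $\psi$ and $\psi G$ extend to $P$. Then $\psi^2dG$ is holomorphic on $P$, and $J=\psi^{2n+1}\det dG$ has the required properties.
\end{proof}

\subsection{Sets with polar fibers}

In this subsection $n=m+1$, and points of $\C^n$ are written $(z,w)\in\C^m\times\C$. We first prove the maximum principle that we need (cf.\ \cite{W80,S81}).

\begin{lemma}\label{max}
Let $D\subset\C^n$ be open and pseudoconvex, and let $V\subset\C$ be a bounded open set with $\ov V^m\times\partial\Delta\subset D$. Put $S=(\ov V^m\times\ov\Delta)\setminus D$, and let $\varphi$ be holomorphic near $\ov V^m\times\ov\Delta$. If $|\varphi|\le c$ at the points of $S$ over $(\partial V)^m$, then $|\varphi|\le c$ on $S$.
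\end{lemma}

\begin{proof}
Treating $z_1,\dots,z_m$ one at a time, we may assume $m=1$. Put $W=V\times\Delta$. If the conclusion fails, then $S\neq\emptyset$ and $\max_S|\varphi|$ is not attained on $S\cap\partial W$. This persists when a small multiple of $w$ is added to $\varphi$, so we may assume that $\varphi$ is nowhere locally constant.

Let $p\in S\cap W$ be a maximum point. Then $\Gamma=\{x\in\partial W:|\varphi(x)|\ge|\varphi(p)|\}$ is a compact subset of $D$. Choose $p_j\to p$ in $W$ with $|\varphi(p_j)|>|\varphi(p)|$. The level curve $\{x\in\ov W:\varphi(x)=\varphi(p_j)\}$ lies in $D$ and meets $\partial W$ only in $\Gamma$. By the maximum principle on this curve, $p_j$ lies in the $\cO(D)$-hull of $\Gamma$. This hull is compact in $D$, so $p\in D$, a contradiction.
\end{proof}

\begin{proposition}\label{fibers}
Let $D\subset\C^n$ be a pseudoconvex domain, $Q=\{z\in\C^m:\|z\|\le2^n\}$, and $S=(Q\times\ov\Delta)\setminus D$. Suppose that $Q\times\partial\Delta\subset D$ and that every fiber $S_z=\{w:(z,w)\in S\}$ is polar. Then $S'=S\cap\{\|z\|<1/2\}$ is pluripolar.
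\end{proposition}

\begin{proof}
We may assume $m\ge1$. Put $\Pi=Q\times\{|w|\le2\}$. We claim that for each integer $s\ge2$ there are $k\ge1$ and a polynomial $q$, of degree at most $k$ in each variable, such that
\begin{equation}\label{small}
\max_\Pi|q|=1,\qquad |q|\le4\cdot2^{-sk/n}\ \text{ on }S'.
\end{equation}

Let $\varepsilon=2^{-s^n}$. For each point $b$ of the torus $(\partial\Delta)^m$, apply (P3) to $S_b$. Since $S$ is compact, the resulting inequality $|T|<\varepsilon^d$ holds on $S_z$ for all $z$ in an open neighborhood of $b$. Cover the torus by finitely many of these neighborhoods. Let $\ell$ be a common multiple of the corresponding degrees, so large that, with $\delta=\varepsilon^\ell$, each polydisc $\{\|z-a\|\le\delta\}$ centered on the torus lies in one of the neighborhoods. Taking powers, we get for every $a\in(\partial\Delta)^m$ a monic polynomial $T_a$ of degree $\ell$, with zeros in $\ov\Delta$, such that
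\begin{equation}\label{fekete}
|T_a(w)|\le\delta\quad\text{if }(z,w)\in S\text{ and }\|z-a\|\le\delta.
\end{equation}

Put $k=s^m\ell$ and $N=sk$, so that $\delta=2^{-N}$. Let $A$ be the set of the $N^m$ points of $\C^m$ whose coordinates are $N$-th roots of unity. We require that
\[
T_a\ \text{ divides }\ q(a,\cdot)\quad\text{for every }a\in A.
\]
These are $N^m\ell=k^n$ homogeneous linear conditions on the $(k+1)^n$ coefficients of $q$. Choose a nonzero solution and normalize it by $\max_\Pi|q|=1$.

Let $a\in A$ and $|w|\le2$. Since $|T_a|\ge1$ on the circle of radius $2$, the maximum principle gives $|q(a,w)|\le|T_a(w)|$. The Schwarz lemma gives $|q(z,w)-q(a,w)|\le\|z-a\|$ for $\|z-a\|\le2$. By \eqref{fekete},
\begin{equation}\label{grid}
|q(z,w)|\le2\delta\quad\text{if }(z,w)\in S\text{ and }\|z-a\|\le\delta\text{ for some }a\in A.
\end{equation}

We spread this estimate by applying Lemma \ref{max} to
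\[
V=\{\zeta\in\C:\delta<|\zeta^N-1|<\delta^{-m}\},\qquad
\varphi(z,w)=\frac{q(z,w)^n}{\prod_{i=1}^m(z_i^N-1)}.
\]
Note that $\ov V^m\subset Q$, because $\delta^{-m}+1\le2^{nN}$. Let $(z,w)\in S$ with $z\in(\partial V)^m$. There are two cases.
\begin{itemize}
\item If $|z_i^N-1|=\delta^{-m}$ for some $i$, the denominator has modulus at least $\delta^{-m}\delta^{m-1}$. Hence $|\varphi(z,w)|\le\delta$.
\item Otherwise $z_i=a_i(1+t_i)^{1/N}$ for all $i$, with $a\in A$ and $|t_i|=\delta$. Then $\|z-a\|\le2\delta/N\le\delta$, and \eqref{grid} gives $|\varphi(z,w)|\le(2\delta)^n\delta^{-m}=2^n\delta$.
\end{itemize}
Therefore $|\varphi|\le2^n\delta$ at all points of $S$ over $\ov V^m$. If $\|z\|<1/2$, then $z\in V^m$ and $|z_i^N-1|\le2$. So $|q|^n\le4^n\delta$ on $S'$, which proves \eqref{small}.

Now put $u_s=k^{-1}\log_2|q|$. Then $\max_\Pi u_s=0$ and $u_s\le2-s/n$ on $S'$. By Bernstein's inequality $|q(x)|\le\max(1,\|x\|)^{nk}$, the plurisubharmonic functions $u_s$ are locally bounded above on $\C^n$, uniformly in $s$. Apply the submean inequality on the ball of radius $\operatorname{diam}\Pi$ about a point of $\Pi$ where $u_s=0$. It gives $\int_\Pi|u_s|\le C$, with $C$ independent of $s$. Thus
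\[
u=\sum_{s\ge2}s^{-2}u_s
\]
is integrable on the interior of $\Pi$, and it is plurisubharmonic there because its partial sums decrease. Since $\sum1/s$ diverges, $u=-\infty$ on $S'$.
\end{proof}

\subsection{On the size of the complement}

In this subsection $D\subset\C^n$ is a bounded pseudoconvex domain.

\begin{lemma}\label{slice}
Let $\Lambda$ be an open disc in a complex line $L$, and let $b\in\Lambda\cap D$. Suppose that for each $g\in A^2(D)$ the germ of $g|_{L\cap D}$ at $b$ extends holomorphically to $\Lambda$. Then $\Lambda\setminus D$ is polar in $L$.
\end{lemma}

\begin{proof}
Identify $L$ with $\C$ and suppose the contrary. By (P1) there is a closed disc $\Lambda'\subset\Lambda\setminus\{b\}$ such that $F=\Lambda'\setminus D$ is nonpolar. Take a measure $\nu$ on $F$ as in (P2) and put
\[
h(w)=\int\frac{d\nu(\zeta)}{w-\zeta},\qquad w\in\C\setminus F.
\]
For $\zeta,\zeta'\in F$, the area integral of $|w-\zeta|^{-1}|w-\zeta'|^{-1}$ over $L\cap D$ is at most $C(1+\log^+|\zeta-\zeta'|^{-1})$. Hence $h$ is an $L^2$ holomorphic function on $L\cap D$. By Theorem \ref{OT} it is the restriction of some $g\in A^2(D)$.

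The germ of $h$ at $b$ therefore extends to $\Lambda$, and the extension agrees with $h$ on the connected set $\Lambda\setminus\Lambda'$. So $h|_{\C\setminus\Lambda'}$ extends to an entire function. This contradicts Liouville's theorem, since $wh(w)\to1$ at infinity.
\end{proof}

\begin{proposition}\label{complement}
Let $X\subset\C^n$ be a domain, $G:X\to\C^n$ a local biholomorphism, and $U$ a (nonempty) component of $G^{-1}(D)$. Suppose that $(g\circ G)|_U$ extends holomorphically to $X$ for every $g\in A^2(D)$. Then $X\setminus U$ is pluripolar in $\C^n$.
\end{proposition}

\begin{proof}
Let $p\in X\cap\partial U$, and use $G$ to identify a neighborhood of $p$ with a ball $B$ centered at $p$. Pick $b\in U$ close to $p$. Choose affine coordinates $(z,w)$ in which $b=(0,0)$, $p=(0,1/2)$ and $\{0\}\times\ov\Delta\subset B$.

For small $z$, the disc $\{z\}\times\Delta$ lies in $B$ and its center lies in $U$. By Lemma \ref{slice}, it meets the complement of $D$ in a polar set. By (P1) there is $\rho\in(1/2,1)$ such that the circle $\{z\}\times\{|w|=\rho\}$ lies in $D$ for $z=0$, and hence for all small $z$. After rescaling $z$ and $w$, Proposition \ref{fibers} applies. It gives a polydisc $W\subset B$, containing $b$ and $p$, such that $W\setminus D$ is pluripolar.

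The set $W\cap D$ is connected and contains $b$, so it lies in $U$. Thus $W\setminus U$ is pluripolar and $W\subset\ov U$. It follows that $X\cap\ov U$ is open and closed in $X$, so it equals $X$. Hence $X\setminus U=X\cap\partial U$ is locally pluripolar, and Josefson's theorem finishes the proof.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{target}]
By Proposition \ref{inj}, $f$ is a biholomorphism onto an open set $\Omega\subset M$. Let $p\in\ov\Omega$ and take $P,a,J,X,G$ from Lemma \ref{taylor}. Let $U$ be the component of $G^{-1}(D)$ that contains $a$. By the identity theorem, $f\circ G=\operatorname{id}$ on $U$, and $\tilde g=g\circ G$ on $U$ for all $g\in A^2(D)$. In particular $U\subset\Omega$. By Proposition \ref{complement},
\[
P\setminus U=\{J=0\}\cup(X\setminus U)
\]
is pluripolar in $P$. So $P\setminus\Omega$ is pluripolar and $P\subset\ov\Omega$. Since $M$ is connected, $\ov\Omega=M$, and the closed set $E=M\setminus\Omega$ is locally pluripolar.

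It remains to find $\lambda$. Let $\eta\in A^2(\Omega)$ and write $f^*\eta=g\,dz_1\wedge\dots\wedge dz_n$ with $g\in A^2(D)$. On $U$, the coefficient of $\eta$ is $\tilde g\det dG$. This function is holomorphic on $X$, and it is square integrable there because $X\setminus U$ has measure zero. Proper analytic subsets are removable for $L^2$ holomorphic functions, so it extends to $P$. Since $U$ is dense in $P$, these local extensions agree with $\eta$ and with each other.

As $E$ has measure zero, restriction $A^2(M)\to A^2(\Omega)$ is therefore unitary. Consequently $f^*\omega_M=f^*\omega_\Omega=\omega_D$, and $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{domain} and \ref{source}]
By Proposition \ref{inj}, $f$ maps the source biholomorphically onto a domain $\Omega\subset D_2$, which is then bounded and pseudoconvex. The inclusion $\Omega\to D_2$ is a holomorphic Bergman isometry with the same constant $\lambda$. By Theorem \ref{target}, $\lambda=1$ and $D_2\setminus\Omega$ is locally pluripolar. It is pluripolar by Josefson's theorem.
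\end{proof}

\subsection{Further discussion}

\begin{remark}
Proposition \ref{fibers} is itself a consequence of Theorem \ref{domain}, so every proof of the theorem must prove or quote something at least as strong. Indeed, under the hypotheses of the proposition, let $W$ be the interior of $Q\times\ov\Delta$. Closed polar sets are removable for $L^2$ holomorphic functions of one variable. By Fubini's theorem and the Cauchy integral in $w$, it follows that $A^2(W\setminus S)=A^2(W)$ (cf.\ \cite[Lemma 9]{PZ02}). The inclusion $W\setminus S\to W$ is thus a holomorphic Bergman isometry with pseudoconvex source.
\end{remark}

\end{document}
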